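\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Rigidity of Singular Riemannian Foliations]{Rigidity of Singular Riemannian Foliations on Compact Nonpositively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a compact nonpositively curved $n$-manifold whose fundamental group contains $\ZZ^{n-1}$, every proper singular Riemannian foliation, and every one of codimension one, is parallel. Then we show that on any compact nonpositively curved manifold a nontrivial singular Riemannian foliation has a horizontal geodesic of higher rank. Both results are sharp. As an application we determine the compact three-manifolds that carry a nonpositively curved metric with a nonparallel singular Riemannian foliation.
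\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact connected Riemannian manifold of nonpositive curvature. T\"oben \cite{toeben} proved that a proper singular Riemannian foliation with sections on $N$ has no singular leaves, and left open which regular foliations can occur. Lytchak \cite{lytchak} removed the assumptions of properness and of sections. For the remaining regular foliations there are two classical results. In negative curvature they are trivial by a theorem of Zeghib \cite{zeghib} (see also \cite{lytchak}), and those with one-dimensional leaves are parallel by an integral formula of Ranjan \cite{ranjan}.

The obvious examples are the parallel foliations, such as linear foliations of flat tori and the factors of a Riemannian product. One would like to exclude all others. Zeghib's theorem says nothing as soon as $N$ contains a flat, for instance if $N$ is a graph manifold or the double of a truncated cusped hyperbolic manifold. Our first theorem covers these two examples, for every metric of nonpositive curvature and without assuming sections.

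\begin{thmintro}
Let $N$ be a compact nonpositively curved $n$-manifold such that $\pi_1N$ contains $\ZZ^{n-1}$. Then every singular Riemannian foliation of $N$ which is proper or has codimension one is parallel.
\end{thmintro}

The proof occupies section \ref{sec:flat}; see Theorem \ref{thmflat}. It rests on the observation that a horizontal geodesic cannot drift along a family of parallel horizontal geodesics (Lemma \ref{drift}). The second theorem needs no assumption on $N$ or on the foliation. It contains the theorem of Zeghib and Lytchak on negatively curved manifolds.

\begin{thmintro}
Every nontrivial singular Riemannian foliation of a compact nonpositively curved manifold has a horizontal geodesic of rank at least two.
\end{thmintro}

We prove this as Theorem \ref{thmrank} in section \ref{sec:rank}. In dimension three the exception in T\"oben's theorem can be settled completely.

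\begin{thmintro}
A compact three-manifold carries a metric of nonpositive curvature with a nonparallel singular Riemannian foliation if and only if it admits a hyperbolic metric and fibers over the circle or over the interval with mirror endpoints.
\end{thmintro}

This is proved in section \ref{sec:low}, as Theorem \ref{thmthree}. The examples required there also show that $\ZZ^{n-1}$ cannot be replaced by $\ZZ^{n-2}$ in the first theorem, and that in the second a single closed geodesic may be the only one of higher rank. In dimension four we show that a foliation of codimension one forces a Euclidean de Rham factor. We do not obtain a full classification in dimensions $n\geq4$, and the first theorem leaves open nonproper foliations of codimension between $2$ and $n-2$.

\section{Foliations and Flat Hypersurfaces}\label{sec:flat}
Throughout, $N=X/\Gamma$ is a compact connected $n$-manifold of nonpositive curvature, without boundary, and $X$ is its universal cover. Geodesics have unit speed unless we say otherwise. Standard facts on Hadamard manifolds are taken from \cite{ballmann} and \cite{bh}.

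\begin{definition}[\cite{molino}]
A {\it singular Riemannian foliation} $\F$ is a partition into connected immersed submanifolds, the {\it leaves}, whose tangent spaces are spanned by smooth vector fields tangent to the leaves, and such that a geodesic orthogonal to one leaf is orthogonal to all leaves it meets. Such geodesics are called {\it horizontal}. We call $\F$ {\it proper} if the leaves are closed and embedded, {\it regular} if they have the same dimension, and {\it trivial} if they are points or if there is only one. It is {\it parallel} if it is regular and $T\F$ is a parallel distribution.
\end{definition}

\begin{thm}[Lytchak \cite{lytchak}]\label{lyt}
Every singular Riemannian foliation $\F$ of $N$ is regular. If $\F$ is proper, then $N/\F$ is a good Riemannian orbifold without conjugate points. Its universal cover $B$ is the base of a $\Gamma$-equivariant Riemannian submersion $\pi:X\to B$ whose fibers are the lifted leaves, and these are contractible.
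\end{thm}

For the orbifold statement compare also \cite{lt}.

We begin with codimension one. After passing to a double cover, $\F$ has a unit normal field $\nu$. Its dual one-form is closed, so on $X$ we have $\nu=\nabla\beta$ for a smooth function $\beta$. Let $\phi_t$ be the flow of $\nu$. It commutes with $\Gamma$, and its orbits are geodesics, which we call {\it $\nu$-lines}. The flow identifies $X$ with $L\times\RR$, where $L=\beta^{-1}(0)$.

Fix a $\nu$-line $\ell$ with $\beta(\ell(t))=t$, and let
$$b_\pm(x)=\lim_{t\to\infty}\big(d(x,\ell(\pm t))-t\big)$$
be its Busemann functions. Since $\beta$ is $1$-Lipschitz,
\begin{equation}\label{sandwich}
-b_+\leq\beta\leq b_-.
\end{equation}
The zero set $P$ of the convex function $b_++b_-$ is the union of the lines parallel to $\ell$. On $P$ we have equality in \eqref{sandwich}, so all these lines are $\nu$-lines. The convex set $P$ splits isometrically as $C\times\RR$, with $C=P\cap L$ and second coordinate $\beta$. In particular $\nu$ is parallel if $P=X$.

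Let $r=d(\cdot,P)$. Let $\sigma:X\to C$ be the nearest point projection onto $P$ followed by the projection onto $C$. The function $r$ is convex and $\sigma$ is $1$-Lipschitz.

\begin{lemma}\label{drift}
Let $c:[0,T]\to X$ be a segment of a $\nu$-line on which $r\leq\rho$. Then $d(\sigma c(0),\sigma c(T))\leq128\rho$.
\end{lemma}
\begin{proof}
Call this distance $\Delta$. We may assume $\Delta>16\rho$. Let $\bar c:[0,T]\to P$ be the constant speed geodesic between the projections of $c(0)$ and $c(T)$ to $P$. By convexity $d(c(t),\bar c(t))\leq\rho$ for all $t$. Put $e_\pm=-\nabla b_\pm$ and $m=c(T/2)$.

Let $\ell_0$ be the line parallel to $\ell$ through $\bar c(0)$. The function $D(t)=d(c(t),\ell_0)$ is convex and $|D(t)-t\Delta/T|\leq\rho$. Hence $D(T/4)-D(0)\geq\Delta/8$, and $D'\geq\Delta/2T$ on $[T/4,T]$. The distance to $\ell_0$ does not increase in the direction $e_+$, so $|c'-e_+|\geq D'$. The function $b_++\beta$ is nonnegative, and its derivative along $c$ is $1-\langle c',e_+\rangle=\frac12|c'-e_+|^2$. Integrating over $[T/4,T/2]$ and using \eqref{sandwich}, we get
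\begin{equation}\label{lower}
(b_++b_-)(m)\geq(b_++\beta)(m)\geq\frac{\Delta^2}{32T}.
\end{equation}

Next we estimate the left hand side from above. Let $q\in P$ be obtained from $\bar c(T/2)$ by adding $T/2$ to the second coordinate. Asymptotic rays do not diverge, so $\exp_m(\frac T2e_+)$ lies within $\rho$ of $q$. Since $|\beta\circ\bar c-\beta\circ c|\leq\rho$, we have $d(q,\bar c(T))\leq\Delta/2+2\rho$. Therefore
$$d\big(\exp_m(\tfrac T2e_+),c(T)\big)\leq\Delta/2+4\rho\leq\Delta.$$
The map $\exp_m$ does not decrease distances, so $|c'-e_+|\leq2\Delta/T$ at $m$. In the same way $|c'+e_-|\leq2\Delta/T$ at $m$. Thus the gradient of $b_++b_-$ at $m$ has length at most $4\Delta/T$. This function is convex and vanishes at a point within $\rho$ of $m$. So $(b_++b_-)(m)\leq4\rho\Delta/T$, and \eqref{lower} gives $\Delta\leq128\rho$.
\end{proof}

Now assume that $\Gamma$ contains $A\cong\ZZ^{n-1}$. By the Flat Torus Theorem, $A$ acts cocompactly by translations on a flat totally geodesic hypersurface $F\subset X$.

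\begin{lemma}\label{tangent}
Either $F$ contains a $\nu$-line or $N$ is flat.
\end{lemma}
\begin{proof}
If $\nu$ is tangent to $F$ at some point, then the $\nu$-line through this point lies in $F$. Otherwise there is $\delta>0$ such that the normal component of $\nu$ has length at least $\delta$ on $F$. By convexity $d(\phi_tx,F)\geq\delta|t|$ for $x\in F$. So the open set $\bigcup_t\phi_tF$ is also closed, and it equals $X$. Hence the $\nu$-line through any point $x$ meets $F$ at a time $t$ with $|t|\leq d(x,F)/\delta$. The same holds for each translate $\gamma F$, $\gamma\in\Gamma$.

The translates form a locally finite family, so a unit ball meets a uniformly bounded number of them. Each translate that meets the ball $B_R(x)$ also meets the segment $\{\phi_tx\mid |t|\leq R/\delta\}$. Thus only $O(R)$ translates meet $B_R(x)$. Every point of $X$ is within bounded distance of a translate, so $\vol B_R(x)=O(R\cdot R^{n-1})$. A compact nonpositively curved manifold whose universal cover has polynomial growth is flat \cite{avez}.
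\end{proof}

If $N$ is flat, then $P=X$ for every $\ell$. So we may choose $\ell$ in $F$. Then $P$ contains $F$, and $P$ and $r$ are $A$-invariant. Consider the closed, flow invariant sets
$$S=\{\nu=-\nabla b_+\},\qquad U=\{\nu=\nabla b_-\}.$$
They consist of the $\nu$-lines that are forward, respectively backward, asymptotic to $\ell$, and both contain $P$. By Lemma \ref{drift}, a point $y$ lies in $S$, respectively $U$, if and only if $r(\phi_ty)$ is bounded for $t\geq0$, respectively $t\leq0$. In particular $r(\phi_ty)\to\infty$ as $t\to\infty$ if $y\notin S$. Since asymptotic rays do not diverge, $\phi_{-t}$ is $1$-Lipschitz on $U$ for $t\geq0$.

\begin{lemma}\label{null}
If $y\in U$, then $r(\phi_{-t}y)\to0$ and $\sigma(\phi_{-t}y)$ converges to a point $\sigma_-(y)\in C$ as $t\to\infty$. The map $\sigma_-$ is $1$-Lipschitz. The sets $U\setminus P$ and $S\setminus P$ have measure zero.
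\end{lemma}
\begin{proof}
The function $r(\phi_{-t}y)$ decreases to a limit $r_\infty$. The ray stays at bounded distance from $F$, so there are $t_i\to\infty$ and $g_i\in A$ such that $g_i\phi_{-t_i}y$ converges. Along the $\nu$-line through the limit point we have $r=r_\infty$. This line lies in $S\cap U=P$, so $r_\infty=0$. By Lemma \ref{drift}, $\sigma(\phi_{-t}y)$ is Cauchy. Its limit $\sigma_-$ is $1$-Lipschitz as a limit of $1$-Lipschitz maps.

Let $\Omega\subset N$ be the image of $U\setminus P$. For $t\geq0$ the map $\phi_{-t}$ is a bijection of $\Omega$ which does not increase the volume of any Borel subset. As $\vol\Omega$ is finite, it preserves volume on $\Omega$, and therefore on $U\setminus P$.

Let $E\subset U\setminus P$ be a bounded Borel set. Then $\phi_{-t}E$ stays at bounded distance from $\ell(-t)$. So an element of $A$ moves it into $D\setminus P$, where $D$ is a compact set independent of $t$. For every $\eta>0$ we obtain
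$$\vol E\leq\vol\big(D\cap\{0<r\leq\eta\}\big)+\vol\{y\in E\mid r(\phi_{-t}y)>\eta\}.$$
Letting first $t\to\infty$ and then $\eta\to0$ gives $\vol E=0$. The argument for $S$ is symmetric.
\end{proof}

\begin{proposition}\label{codimone}
If $\Gamma$ contains $\ZZ^{n-1}$, then every singular Riemannian foliation of $N$ of codimension one is parallel.
\end{proposition}
\begin{proof}
Suppose that $P\neq X$. Let $\partial C$ be the frontier of $C$ in $L$. It has positive $(n-2)$-dimensional Hausdorff measure. Indeed, if $C$ has interior points in $L$, then $\partial C$ separates $L$. Otherwise $\partial C=C$ contains the $(n-2)$-flat $F\cap L$.

We claim that for all $p\in\partial C$ and $\rho>0$ there is $y\in U\cap L$ with $r(y)=\rho$ and $\sigma_-(y)=p$.

Let $0<\eta<\rho$. The $\nu$-line through $p$ lies in the frontier of $P$ and is relatively compact modulo $A$. By Lemma \ref{null} the complement of $S$ is dense in $X\setminus P$. So there are finitely many points outside $S$ whose $A$-orbits come within $\eta$ of every point of this line. Choose $T\geq1/\eta$ such that each of these points $z$, and hence each of their $A$-translates, satisfies $r(\phi_tz)>\rho$ for $t\geq T-\eta$.

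Join $\phi_{-T}p$ to such a translate by a segment of length at most $\eta$, and move the segment along the flow into $L$. We get a path from $p$ to a point with $r>\rho$. It contains a point $y_\eta$ with $r(y_\eta)=\rho$, and $\phi_{-\tau}y_\eta$ is within $\eta$ of $\phi_{-T}p$ for some $\tau\geq T-\eta$. By the convexity of $r$ and Lemma \ref{drift}, for $0\leq t\leq\tau$ we have
$$r(\phi_{-t}y_\eta)\leq\rho,\qquad d(\sigma\phi_{-t}y_\eta,p)\leq128\max\{r(\phi_{-t}y_\eta),\eta\}+\eta.$$
The case $t=0$ shows that the points $y_\eta\in L$ stay bounded as $\eta\to0$. Let $y$ be a limit point. Then $r(y)=\rho$, and for all $t\geq0$
$$r(\phi_{-t}y)\leq\rho,\qquad d(\sigma\phi_{-t}y,p)\leq128\,r(\phi_{-t}y).$$
So $y\in U$ and $\sigma_-(y)=p$, which proves the claim.

Since $\sigma_-$ is $1$-Lipschitz, the set $U\cap L\cap\{r=\rho\}$ has positive $(n-2)$-dimensional measure for every $\rho>0$. By the coarea inequality for the Lipschitz function $r$, the set $(U\cap L)\setminus P$ has positive measure in $L$. By flow invariance $U\setminus P$ has positive volume. This contradicts Lemma \ref{null}.
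\end{proof}

\begin{thm}\label{thmflat}
If $\pi_1N$ contains $\ZZ^{n-1}$, then every singular Riemannian foliation of $N$ which is proper or has codimension one is parallel.
\end{thm}
\begin{proof}
It remains to treat a nontrivial proper foliation, of dimension $m$ and codimension $k$. Let $\pi:X\to B$ be as in Theorem \ref{lyt}, and let $K$ be the kernel of the action of $\Gamma$ on $B$. Then $K$ acts properly and cocompactly on a fiber, and so does $\Gamma/K$ on $B$. Both manifolds are contractible. Hence $A\cap K$ has rank at most $m$, the image of $A$ in $\Gamma/K$ has rank at most $k$, and in either case equality implies finite index. The two ranks add up to $m+k-1$, so one equality holds.

{\sc Case 1}: $\Gamma/K$ is virtually $\ZZ^k$. A compact manifold without conjugate points and with abelian fundamental group is flat (\cite{bi}, \cite{lebedeva}). So $B=\RR^k$, and a subgroup $\Gamma_0\subset\Gamma$ of finite index acts on $B$ by translations. For each linear form $\lambda$ of norm one, the level sets of $\lambda\circ\pi$ define a Riemannian foliation of codimension one on $X/\Gamma_0$. By Proposition \ref{codimone} the gradient of $\lambda\circ\pi$ is parallel. These gradients span the horizontal distribution.

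{\sc Case 2}: $K$ is virtually $\ZZ^m$. Then $K$ contains a subgroup $K_0\cong\ZZ^m$ which is normal in $\Gamma$. The minimal set of $K_0$ is convex and $\Gamma$-invariant, so it is all of $X$. By the Flat Torus Theorem $X=\RR^m\times X'$, where $K_0$ is a lattice of translations of the first factor. Geodesics of $B$ are minimizing, so a horizontal geodesic $c$ satisfies $d(c(0),gc(t))\geq t$ for all $g\in K_0$ and $t\geq0$. This fails for large $t$ if $c$ has a nonzero component in $\RR^m$. So the horizontal distribution is contained in $TX'$, and the two agree by dimension.
\end{proof}

\section{Horizontal Geodesics of Rank One}\label{sec:rank}
\begin{definition}
The {\it rank} of a geodesic is the dimension of the space of parallel Jacobi fields along it.
\end{definition}

Let $\F$ be a nontrivial singular Riemannian foliation of $N$. By Theorem \ref{lyt} it is regular, of some codimension $k$ with $0<k<n$. The horizontal unit vectors form a compact submanifold $H\subset SN$ of dimension $n+k-1$. It is invariant under the geodesic flow $g_t$ and under $v\mapsto-v$. Following Zeghib \cite{zeghib}, we study $H$ as a subsystem of the geodesic flow through its unstable manifolds. Here the ambient flow need not be Anosov.

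A tilde denotes the preimage in $SX$. For $v\in SX$ let $c_v$ be the geodesic with initial vector $v$, and let $v^\pm\in\partial X$ be its endpoints. Let $E^s$ and $E^u$ be the bundles of perpendicular Jacobi fields that are bounded for $t\geq0$ and for $t\leq0$ respectively. They are continuous, of dimension $n-1$, and their elements satisfy $|J'|\leq\mathrm{const}\cdot|J|$; see \cite{eberlein}.

\begin{lemma}\label{uniform}
Assume that all horizontal geodesics have rank one. Then:
\begin{enumerate}
\item $H$ is a hyperbolic set of the geodesic flow, with splitting $E^s\oplus E^u$.
\item A ray asymptotic to a horizontal geodesic converges to it.
\item If $v\in\tilde H$ and $\xi\in\partial X\setminus\{v^-\}$, then all points of a neighborhood of $\xi$ are joined to $v^-$ by geodesics which meet a fixed compact set.
\end{enumerate}
\end{lemma}
\begin{proof}
Limits of $\Gamma$-translates of horizontal geodesics are horizontal, so they have rank one.

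(1) A Jacobi field bounded on $\RR$ is parallel, so $E^s\cap E^u=0$ on $H$. The norm of a field in $E^s$ is nonincreasing. Suppose there were nonzero fields $J_i\in E^s|H$ with $|J_i(2i)|\geq\frac12|J_i(0)|$. After recentering at time $i$ and normalizing, a subsequence would converge to a nonzero bounded field along a horizontal geodesic. So $E^s$ is uniformly contracted, and $E^u$ is treated in the same way.

(2) Otherwise the distance decreases to a positive limit, and translates converge to a horizontal geodesic bounding a flat strip.

(3) The angle at $c_v(t)$ between $v^-$ and $\xi$ is positive and does not decrease as $t\to-\infty$. Suppose its limit were less than $\pi$. Then translates would converge to a horizontal geodesic making a constant angle in $(0,\pi)$ with some point at infinity, and such a geodesic bounds a flat half-plane. So the angle at $c_v(t)$ between $\xi$ and $v^+$ tends to $0$.

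By \cite[Lemma III.3.1]{ballmann}, the endpoints of a geodesic $c$ that bounds no flat strip have neighborhoods any two points of which are joined by a geodesic passing within distance $1$ of $c(0)$. As $H$ is compact, there is $\eps>0$ with the following property: if $w\in\tilde H$ and $\xi'$ makes an angle less than $\eps$ with $w^+$ at $c_w(0)$, then a geodesic from $w^-$ to $\xi'$ passes within distance $2$ of $c_w(0)$. Apply this to $w=g_tv$ with $t$ sufficiently negative.
\end{proof}

\begin{thm}\label{thmrank}
Every nontrivial singular Riemannian foliation of $N$ has a horizontal geodesic of rank at least two.
\end{thm}
\begin{proof}
Assume the contrary. Put $d=n+k-2$, which is the dimension of $T_vH\cap(E^s\oplus E^u)$. Let
$$s(v)=\dim(T_vH\cap E^s),\qquad u(v)=\dim(T_vH\cap E^u),\qquad j=\max_H u.$$
The functions $s$ and $u$ are flow invariant and upper semicontinuous, and $s(v)=u(-v)$. A complement of $T_vH\cap E^s$ in $T_vH\cap(E^s\oplus E^u)$ approaches $E^u$ under the flow. So $u\geq d-s(v)$ at the $\omega$-limit points of $v$, and therefore
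\begin{equation}\label{dims}
d-j\leq s\leq j\quad\text{on }H.
\end{equation}
In particular $j\geq1$.

On the compact invariant set $\CA=\{u=j\}$ we have $s+u=d$ by \eqref{dims}. So $\CA$ is a hyperbolic set for the flow {\it on the manifold} $H$, and the stable manifold theorem applies there \cite{kh}. For $v\in\tilde\CA$ let $W(v)\cong\RR^j$ be the strong unstable manifold of $v$ in $\tilde H$. Its tangent vectors lie in $E^u$, so $W(v)\subset\tilde\CA$. By Lemma \ref{uniform}(2), $W(v)$ consists of all $w\in\tilde H$ with $w^-=v^-$ that are based on the same horosphere about $v^-$ as $v$. Hence it is closed. It is embedded, because backward asymptotic orbits that start close stay close.

A horizontal geodesic is the only geodesic with its endpoints. So $w\mapsto w^+$ is injective on $W(v)$, and by Lemma \ref{uniform}(3) it is a proper map into $\partial X\setminus\{v^-\}$. Therefore
$$\Lambda(v)=\{w^+\mid w\in W(v)\}\cup\{v^-\}$$
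is a topological $j$-sphere. It is unchanged if $v$ moves along the flow or in $W(v)$.

Let $v,w\in\tilde\CA$ with $v^+=w^+$. We claim that
\begin{equation}\label{clopen}
\Lambda(w)\ \text{meets}\ \Lambda(v)\setminus\{v^-,w^-\}\ \text{in a nonempty, open and closed subset.}
\end{equation}
This subset is closed and contains $v^+$. Each of its points is the common forward endpoint of a vector in $W(v)$ and a vector in $W(w)$. So it suffices to show that $\Lambda(w)$ contains a neighborhood of $v^+$ in $\Lambda(v)$. By Lemma \ref{uniform}(2) we can move $v$ and $w$ along the flow until they are as close as we wish. Then for every $v'\in W(v)$ near $v$, the local stable manifold of $v'$ in $\tilde H$ meets $\bigcup_tg_tW(w)$, by transversality. So $v'^+\in\Lambda(w)$, which proves \eqref{clopen}.

The set $\CA$ is not locally contained in single local weak unstable manifolds. Otherwise it would be a compact $(j+1)$-manifold on which the flow expands volume. So we find nearby vectors $v,w'\in\tilde\CA$ on different local weak unstable manifolds. Let $w$ be the intersection of the local stable manifold of $v$ with the local weak unstable manifold of $w'$. Then $w\in\tilde\CA$ is close to $v$, and $w^+=v^+$ while $w^-\neq v^-$.

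If $w^-\notin\Lambda(v)$, then \eqref{clopen} gives $\Lambda(v)\setminus\{v^-\}\subset\Lambda(w)$, and hence $v^-\in\Lambda(w)$. So after interchanging $v$ and $w$ if necessary, we have $w^-=z^+$ for some $z\in W(v)$. By Lemma \ref{uniform}(2) the forward orbits of $z$ and $-w$ converge to each other.

If $k=1$, this is impossible. Indeed, $\tilde H$ then has two components, which are at positive distance and are interchanged by $v\mapsto-v$, and $z,v,w$ lie in the same one.

If $k\geq2$, then $\tilde H$ is connected. An $\omega$-limit point of $z$ in $SN$ lies in $\CA\cap(-\CA)$. There $s=u=j$, so $d=2j$, and \eqref{dims} gives $\CA=H$. Since $n>k\geq2$ we have $d\geq3$, so $j\geq2$. A $j$-sphere minus two points is then connected and dense, and \eqref{clopen} shows that $\Lambda(v)=\Lambda(w)$ whenever $v^+=w^+$. Thus $\Lambda$ is constant along orbits, stable manifolds and unstable manifolds. So it is constant on $\tilde H$, and its value is a closed $\Gamma$-invariant subset of $\partial X$.

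Because $N$ has a geodesic of rank one, $\Gamma$ acts minimally on $\partial X$ \cite[Section III.3]{ballmann}. Hence $\Lambda=\partial X$ and $j=n-1$. Now $d=2j$ gives $k=n$, a contradiction.
\end{proof}

\section{Low Dimensions}\label{sec:low}
The following lemma is a consequence of Ranjan's formula \cite{ranjan}. We include the short proof.

\begin{lemma}\label{flows}
A Riemannian foliation of $N$ with one-dimensional leaves is parallel.
\end{lemma}
\begin{proof}
Let $e$ be a local unit field tangent to the leaves and $\kappa=\nabla_ee$. Along a horizontal geodesic $c$ there is a holonomy Jacobi field $\lambda e$, with $\lambda>0$ and $y:=\lambda'/\lambda=-\langle\kappa,c'\rangle$. The Jacobi equation gives $y'+y^2=|\nabla_{c'}e|^2-\sec(c',e)$. Summing over an orthonormal horizontal basis $v_i$, we get
$$-\dv\kappa=\sum_i\big(|\nabla_{v_i}e|^2-\sec(v_i,e)\big).$$
Integration over $N$ shows that all terms on the right vanish. Then $y'+y^2=0$ on all of $\RR$, so $y=0$. Thus $\nabla e=0$.
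\end{proof}

We now give the examples that make our results sharp. We start from the singular Sol metric of a pseudo-Anosov map \cite{ct}. Smoothing a cone angle larger than $2\pi$ with nonpositive curvature is a familiar device \cite{gt}. Slowing down a pseudo-Anosov map at its singular points goes back to Gerber and Katok \cite{gk}.

\begin{proposition}\label{example}
Let $M$ be a compact three-manifold which admits a hyperbolic metric and fibers over the circle or the mirrored interval. Then $M$ has a smooth metric of nonpositive curvature for which the fibers form a Riemannian foliation. The curvature vanishes only on the planes containing a tangent vector of one of finitely many closed horizontal geodesics.
\end{proposition}
\begin{proof}
The monodromy is pseudo-Anosov \cite{thurston}. So $M$ carries a singular metric, locally of the form $dt^2+e^{2t}dx^2+e^{-2t}dy^2$, whose level surfaces $t=\mathrm{const}$ are the fibers. Its singular set $Z$ consists of finitely many closed $t$-curves, with cone angles $p\pi$, $p\geq3$.

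(This includes nonorientable fibers and the mirrored interval. Let $\Sigma$ be the oriented cover of a regular fiber. The virtually cyclic group $\pi_1M/\pi_1\Sigma$ preserves the Teichm\"uller axis of the monodromy, and so acts on $\Sigma\times\RR$ by isometries of the singular metric. The quotient has fundamental group $\pi_1M$. By \cite{waldhausen} and \cite{heil} it is identified with $M$, fibers going to fibers.)

Consider a metric $T^2dt^2+g_t$, where $T$ is a constant and $g_t$ is a family of surface metrics. Let $K$ be the curvature of $g_t$ and $\mathcal S=\frac12g_t^{-1}\partial_tg_t$. Let $e_1,e_2$ be $g_t$-orthonormal and let $w$ be tangent to the surface. By the Gauss, Codazzi and Riccati equations, the curvature form on the bivector $a\,e_1\wedge e_2+w\wedge\partial_t$ equals
\begin{equation}\label{curv}
\CQ(a,w)-T^{-2}a^2\det\mathcal S,
\end{equation}
where
$$\CQ(a,w)=Ka^2+2a\langle d^\nabla\mathcal S(e_1,e_2),w\rangle-\langle(\partial_t\mathcal S+\mathcal S^2)w,w\rangle$$
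does not depend on $T$. For the singular Sol metric, $\CQ=-|w|^2$.

Suppose that $g_t$ is the pullback of a fixed metric $h$ under the flow of a gradient field $V=\nabla u$, and put $f=\frac12|V|^2$. Then $\mathcal S=\nabla V$, $\partial_t\mathcal S=\nabla_V\mathcal S$ and $d^\nabla\mathcal S(e_1,e_2)=R^h(e_1,e_2)V$. Commuting covariant derivatives gives
$$\langle(\nabla_V\mathcal S+\mathcal S^2)w,w\rangle=\hess f(w,w)-K\det(w,V)^2.$$
Hence
\begin{equation}\label{model}
\CQ(a,w)=K\big(a+\det(w,V)\big)^2-\hess f(w,w).
\end{equation}

Near a component of $Z$ define a coordinate $z$ by $z^{p/2}=e^tx+ie^{-t}y$. In the coordinates $(z,t)$ the singular metric is $dt^2+h(dz-Vdt,dz-Vdt)$. Here $h=|d(z^{p/2})|^2$, and $V$ is the $h$-gradient of $u=\frac12\operatorname{Re}z^p$. We keep $u$ and this formula, but replace $h$ by
$$h=e^{2\mu(s)}(ds^2+d\theta^2),\qquad z=e^{s+i\theta}.$$
Fix $s_1$ so negative that the tubes $\{s\leq s_1\}$ are embedded and disjoint. Choose a smooth function $\mu$ with
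\begin{itemize}
\item $\mu=\frac p2s+\log\frac p2$ for $s\geq s_1$,
\item $0<\mu''<1$ for $s<s_1$,
\item $\mu'=1+ce^{2s}$ near $-\infty$, for some $c>0$.
\end{itemize}
Then $h$ is smooth at $z=0$ and unchanged for $s\geq s_1$. Its curvature $K=-e^{-2\mu}\mu''$ is negative in the open tube, also at $z=0$. The transition maps preserve $|z|$, and they preserve $(u,dt)$ up to a common sign. So we obtain a smooth metric on $M$, locally of the form $dt^2+g_t$.

We have $f=\frac{p^2}8e^{2ps-2\mu}$, and the eigenvalues of $\hess f$ are
$$2fe^{-2\mu}\big((p-\mu')(2p-3\mu')-\mu''\big)\quad\text{and}\quad2fe^{-2\mu}\mu'(p-\mu').$$
Since $1\leq\mu'\leq p/2$, both are at least $2fe^{-2\mu}$. This is positive for $z\neq0$ and comparable to $|z|^{2p-4}$ near $0$. By \eqref{model}, $\CQ\leq0$ everywhere. Off $Z$ the only null vectors of $\CQ$ are the vectors $(a,0)$ at points of the compact set $M_0=\{K=0\}$.

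There is a smooth function $\psi$ on $M$, vanishing near $Z$, whose Laplacian $\Delta\psi$ along the fibers is positive on $M_0$. Indeed, each fiber meets the open tubes. So on a single fiber we can solve $\Delta\psi=1-\chi$ with $\chi$ supported in the tubes. We extend these solutions to nearby fibers, combine them by a partition of unity on the base, and cut off near $Z$.

Replace $g_t$ by $e^{2\eps\psi}g_t$. The new fiber curvature is $e^{-2\eps\psi}(K-\eps\Delta\psi)$. So the derivative of $\CQ$ at $\eps=0$ is negative on the nonzero null vectors over $M_0$. By compactness, for small $\eps>0$ the new form $\CQ$ is negative definite off $Z$. Near $Z$ it is still given by \eqref{model}.

Near $Z$ we have $K\leq-\mathrm{const}<0$ and $|\det\mathcal S|=O(|z|^{2p-4})$. Using $a^2\leq2(a+\det(w,V))^2+2|V|^2|w|^2$, we find that $a^2|\det\mathcal S|\leq-\mathrm{const}\cdot\CQ$ there. By compactness the same estimate holds on all of $M$. So for large $T$ the expression \eqref{curv} is at most $\CQ/2$. On $Z$ it equals $Ka^2$. The level surfaces of $t$ are equidistant for $T^2dt^2+g_t$, and $Z$ consists of normal geodesics.
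\end{proof}

\begin{thm}\label{thmthree}
A compact three-manifold carries a metric of nonpositive curvature with a nonparallel singular Riemannian foliation if and only if it admits a hyperbolic metric and fibers over the circle or the mirrored interval. Every such foliation is regular of codimension one.
\end{thm}
\begin{proof}
The foliations of Proposition \ref{example} are not parallel, since the curvature is negative on a dense set.

Conversely, let $\F$ be nonparallel. By Theorem \ref{lyt} and Lemma \ref{flows} it is regular of codimension one. By Theorem \ref{thmflat} the fundamental group does not contain $\ZZ^2$. The manifold is aspherical, so it is hyperbolic by the Geometrization Theorem (see \cite{afw}).

If $\F$ is coorientable, we approximate the closed form dual to $\nu$ by a rational one and get a fibration over the circle \cite{tischler}. Otherwise we do the same on the coorientation cover, using forms that change sign under the deck involution. This gives a fibration over the mirrored interval.
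\end{proof}

\begin{remark}
The foliations of Proposition \ref{example} are proper and have sections, namely the normal geodesics. Their products with a flat $(n-3)$-torus are nonparallel, and the fundamental group contains $\ZZ^{n-2}$. So the rank $n-1$ in Theorem \ref{thmflat} is optimal for all $n\geq3$. If the monodromy has a single singular point, then $Z$ is one closed geodesic, and it is the only geodesic of higher rank in $M$. So Theorem \ref{thmrank} is optimal as well.
\end{remark}

Finally, there are no irreducible examples of codimension one in the next dimension.

\begin{corollary}
If $\dim N=4$ and $N$ has a singular Riemannian foliation of codimension one, then $X$ has a Euclidean de Rham factor.
\end{corollary}
\begin{proof}
By Theorem \ref{lyt} and \cite{tischler}, a finite cover of $N$ is a bundle over the circle. Its fiber $Y$ is an orientable aspherical three-manifold. If $Y$ is Seifert fibered, then $\pi_1Y$ has an infinite characteristic abelian subgroup. If $Y$ is hyperbolic, then a power of the monodromy is inner. In both cases a subgroup of finite index in $\Gamma$ has an infinite abelian normal subgroup. This gives a Euclidean factor, as in Case 2 of Theorem \ref{thmflat}.

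In all other cases $Y$ has a nonempty canonical family of incompressible tori \cite{afw}, one of which is preserved by a power of the monodromy. So $\Gamma$ contains a group $\ZZ^2\rtimes\ZZ$. Polycyclic subgroups of $\Gamma$ are virtually abelian \cite[Theorem II.7.8]{bh}, so $\Gamma$ contains $\ZZ^3$. By Theorem \ref{thmflat} the foliation is parallel, and its normal field splits off a line.
\end{proof}

\end{document}
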